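# A short proof of Habiro's theorem on the unified Witten–Reshetikhin–Turaev invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habiro proved that the $SU(2)$ Witten–Reshetikhin–Turaev invariants of an integral homology sphere, at all roots of unity, are the values of a single element of the cyclotomic completion of $\mathbb Z[q]$. We give a short proof from the $R$-matrix definition of the colored Jones polynomial. We use a surgery link with unknotted components, and obtain the required divisibility by counting zeros at roots of unity. After cabling, each zero comes from one elementary trace identity. No completed quantum group or description of its center is needed. The argument also gives Habiro's divisibility theorem for algebraically split links at full strength.

## 1. Introduction

Put $(q)_N=(1-q)(1-q^2)\cdots(1-q^N)$ and
$$\widehat{\mathbb Z[q]}=\varprojlim_N\ \mathbb Z[q]/((q)_N).$$
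An element of this ring has a value at every root of unity $\zeta$. Let $\tau_\zeta(M)$ be the $SU(2)$ Witten–Reshetikhin–Turaev (WRT) invariant [RT2, KM], normalized by $\tau_\zeta(S^3)=1$, with the convention $\tau_1(M)=1$.

**Theorem 1** (Habiro [H1, Theorem 1.2]). *For every oriented integral homology 3-sphere $M$ there is a unique $J_M\in\widehat{\mathbb Z[q]}$ such that $J_M(\zeta)=\tau_\zeta(M)$ for every root of unity $\zeta$. In particular, $J_M$ is an invariant of $M$.*

The difficulty lies in a divisibility property of the colored Jones polynomial $J_L$. Put $q=v^2$, $A=\mathbb Z[v^{\pm1}]$ and
$$\{n\}=v^n-v^{-n},\qquad [n]=\{n\}/\{1\},\qquad \{k\}!=\{1\}\cdots\{k\},\qquad \lambda_j=v^{2j+1}+v^{-2j-1}.$$
Colors are polynomials in the class $z$ of the two-dimensional representation. Habiro's colors are
$$P_k=\prod_{j=0}^{k-1}(z-\lambda_j),\qquad P'_k=P_k/\{k\}!.$$
Call a framed oriented link in $S^3$ *null* if all its framings and linking numbers are zero.

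**Theorem 2** (Habiro [H1, Theorem 8.2]). *Let $L$ be a null link with $m$ components, and let $k_1,\dots,k_m\ge0$.*

(a) *For each $i$,*
$$J_L(P'_{k_1},\dots,P'_{k_m})\in\frac{\{2k_i+1\}!}{\{k_i\}!\,\{1\}}\,A.$$

(b) *The product $v^{\sum_i k_i(k_i+3)/2}J_L(P'_{k_1},\dots,P'_{k_m})$ is invariant under $v\mapsto-v$.*

For knots, this is the integrality of the cyclotomic expansion. We prove both theorems.

### Previous proofs

Habiro's proof of Theorem 2 has three parts.

1. The universal invariant of a bottom tangle with zero linking matrix lies in a completed even integral form of $U_h(sl_2)^{\otimes m}$. This uses a generation theorem for bottom tangles [H2] and a braided Hopf algebra structure.
2. Partial quantum traces in the colors $P'_k$ take this invariant into the center of the completed form. This uses adjoint invariance, a Poincaré–Birkhoff–Witt (PBW) basis and an explicit trace formula.
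3. That center is determined in a separate paper [H3].

Invariance of $J_M$ then follows either from a refined Kirby calculus [H4] or from the injectivity of evaluation on $\widehat{\mathbb Z[q]}$ [H5].

Some parts have since been simplified. Suzuki [S, §4.4] proved the evenness in part 1 directly from a state sum, and Beliakova and Gorsky [BG] gave another proof of it. Masbaum [M] treated Habiro's twist element by skein theory. The Laplace transform of Beliakova, Blanchet and Lê [BBL, BL] shortens the passage from Theorem 2 to Theorem 1, but takes Theorem 2 as input.

Habiro and Lê [HL] gave a different and longer proof of Theorem 1, valid for all simple Lie algebras, using further completed integral forms. Garoufalidis and Wheeler [GW] obtain a cyclotomic expansion independently of [H1], but for knots in $S^3$, which does not cover general surgery links.

The shortest complete route I know in the literature combines [S], parts 2 and 3 above, the Laplace transform, and [H5].

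### What is new

The theorems are Habiro's. The new contribution is the proof, which removes parts 2 and 3 by means of two observations.

* **Cabling reduces divisibility to simple zeros.** Where $q$ has order $r$, the factorial $\{k\}!$ vanishes to order $\lfloor k/r\rfloor$. The color $P_k$ contains $\lfloor k/r\rfloor$ blocks of $r$ consecutive factors. We put each block on its own parallel strand. Each such strand contributes a vanishing factor to every term of the state sum. This replaces the PBW basis and the trace formula.
* **An unknotted component replaces the center.** We may assume that all components of the surgery link are unknots. We count zeros in the solid torus complementary to one of them. That component acts by the explicit eigenvalues $P_k(\lambda_j)$, which supply the remaining factor in Theorem 2.

Of part 1 we need only a parity count for a component that carries no raising or lowering operator. We also prove the injectivity of evaluation in a few lines.

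The inputs are the textbook facts listed in §2. As in [H1, §11.4], they include the topological invariance of $\tau_\zeta$. No result of [H1]–[H5] is assumed.

Several ideas are borrowed. The colors $P_k$, the twist element and the formula for $J_M$ are Habiro's. Unknotting by blow-ups is classical, and is used in [H1, §11.3] for specialization. Lemma 4 is an annular version of a special case of Suzuki's computation. The representation theory in Lemma 3 is familiar from the quantum Frobenius map, and the Chebyshev polynomial appearing there is the one used by Bonahon and Wong [BW].

## 2. Standard facts

A product of $k$ consecutive factors $\{n+1\}\cdots\{n+k\}$, with $n\in\mathbb Z$, is divisible by $\{k\}!$ in $A$. The quotient is a Gaussian binomial coefficient.

The representation $V_n$ of quantum $sl_2$ has a basis $u_0,\dots,u_n$ with
$$Hu_i=(n-2i)u_i,\qquad Eu_i=[i]u_{i-1},\qquad Fu_i=[n-i]u_{i+1}.$$
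The eigenvalues of $H$ are the *weights*. The operators
$$K=v^H,\qquad e=\{1\}E,\qquad F^{(l)}=F^l/([1][2]\cdots[l])$$
have matrix entries in $A$. The representation ring is $\mathbb Z[z]$, where $z=V_1$. We identify $V_n$ with the polynomial determined by
$$V_n(t+t^{-1})=t^n+t^{n-2}+\dots+t^{-n},$$
and put $V_{-1}=0$. Traces and link invariants are extended linearly in each color.

We use the following properties of the colored Jones polynomial [RT1, KM], in the conventions of [H1].

**(S1) Definition.** Draw a tangle with the blackboard framing, so that both strands point downward at each crossing, and read it from top to bottom. A strand colored $V_n$ carries $V_n$ where it points down and $V_n^*$ where it points up. A crossing of sign $\pm1$ acts by $R^{\pm1}$ together with the flip of tensor factors, where
$$R=v^{H\otimes H/2}\sum_{l\ge0}v^{l(l-1)/2}F^{(l)}\otimes e^l,\qquad
R^{-1}=\Big(\sum_{l\ge0}(-1)^lv^{-l(l-1)/2}F^{(l)}\otimes e^l\Big)v^{-H\otimes H/2}.$$
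Maxima and minima act by the canonical copairing and pairing, with an extra $K^{\pm1}$ at those traversed from left to right. The operator of a tangle $T$ commutes with the quantum group, and the closure of $T$ has value $\operatorname{tr}(K^{-1}T)$.

**(S2) Cabling.** A component colored by a product $xy$ may be replaced by two parallel copies colored $x$ and $y$. A component colored $1$ may be deleted. Note that cables of null links are null.

**(S3) Meridians and twists.** Consider a summand $V_n$ of the representation carried by a bundle of strands. A 0-framed circle of color $y$ around the bundle acts on this summand by $y(v^{n+1}+v^{-n-1})$. A full twist of sign $\pm1$ acts by $q^{\pm n(n+2)/4}$.

**(S4) Parity.** For a null link with $m$ components, $J_L(z,\dots,z)\in v^m\mathbb Z[q^{\pm1}]$. This is the usual parity of the Jones polynomial, which follows from its skein relation.

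**Surgery.** Every integral homology sphere $M$ is obtained from a null link $L$ by surgery with coefficients $f_1,\dots,f_m\in\{\pm1\}$. Indeed, add split unknots with framings $+1$ and $-1$ to any surgery link for $M$. The linking form becomes odd, indefinite and unimodular, so handle slides diagonalize it.

**The WRT invariant** [RT2, KM]. Let $\zeta$ have order $r\ge2$, and choose a primitive $4r$-th root of unity $\eta$ with $\eta^4=\zeta$. At $v=\eta^2$ put
$$\Omega_f=\sum_{n=1}^{r-1}\eta^{f(n^2-1)}[n]V_{n-1},\qquad g_f=\Omega_f(\lambda_0)\qquad(f=\pm1).$$
The power of $\eta$ accounts for the framing $f$. The number $g_f$ is the value of the unknot colored $\Omega_f$, and is nonzero. For a presentation as above, the definition of the WRT invariant reads
$$\tau_\zeta(M)=J_L(\Omega_{f_1}/g_{f_1},\dots,\Omega_{f_m}/g_{f_m})\big|_{v=\eta^2}.\tag{1}$$
It does not depend on the presentation.

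## 3. A trace that vanishes at a root of unity

A *word* is a product, possibly empty, of letters $e^l$ and $F^{(l)}$ with $l\ge1$. It is *balanced* if the exponents of the two kinds of letters have equal sums. Thus a nonempty balanced word contains $e$.

Call an expression $K^aw$, with $a\in\mathbb Z$, *admissible* if $w$ is a balanced word and either $w$ is nonempty or $a$ is odd.

**Lemma 3.** *Let $\xi^2$ be a root of unity of order $r\ge1$, and let $Q=\prod_{j=h}^{h+r-1}(z-\lambda_j)$ for some $h\ge0$. If $K^aw$ is admissible, then $\operatorname{tr}_Q(K^aw)\in A$ vanishes at $v=\xi$.*

*Proof.* Set $v=\xi$ throughout, and note that $\xi^r=\pm1$. We have
$$Q(t+t^{-1})=t^{-r}\prod_{j=h}^{h+r-1}(t-\xi^{2j+1})(t-\xi^{-2j-1})=t^{-r}(t^r-\xi^r)^2=t^r+t^{-r}-2\xi^r.$$
Hence
$$Q=V_r-V_{r-2}-2\xi^rV_0.\tag{2}$$

Define $\pi:V_r\to V_{r-2}$ by $\pi(u_i)=[i]u_{i-1}$ for $0<i<r$, and $\pi(u_0)=\pi(u_r)=0$. This map is onto, preserves weights, and has kernel $S=\langle u_0,u_r\rangle$.

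It also commutes with every letter. This is trivial for $r=1$. For $r\ge2$, the identities $[r]=0$ and $[r-i]=-\xi^r[i]$ show that $\pi$ commutes with $E$ and $F$. It therefore commutes with $F^{(l)}$ for $l<r$. For $l\ge r$, the operator $F^{(l)}$ maps $V_r$ into $S$ and kills $V_{r-2}$.

So (2) gives
$$\operatorname{tr}_Q(K^aw)=\operatorname{tr}_S(K^aw)-2\xi^r\operatorname{tr}_{V_0}(K^aw).$$
The operator $e$ is zero on $V_0$, and also on $S$, since $eu_r=\{r\}u_{r-1}=0$. If $w$ is nonempty, both traces therefore vanish. If $w$ is empty, then $a$ is odd, and the right side is $\xi^{ar}+\xi^{-ar}-2\xi^r=0$. ∎

## 4. Links in the complement of an unknot

Let $O\cup X$ be a null link, where $O$ is an unknot and $X=X_1\cup\dots\cup X_m$. Since $X$ lies in the solid torus complementary to $O$, we can draw it as the closure of a tangle $T$, with $O$ encircling the strands just below $T$.

Color each $X_i$ by a representation $x_i\in\{V_0,V_1,\dots\}$. Then $T$ acts on a tensor product $W$ of the $x_i$ and their duals. With a new variable $t$, put
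$$Z_X(x_1,\dots,x_m)=\operatorname{tr}_W(t^HT),$$
and extend multilinearly. By (S1), this is the value of the diagram of $X$ with $(vt)^H$ inserted on each strand that passes through $O$.

**Lemma 4.** *There is an expansion*
$$Z_X(x_1,\dots,x_m)=\sum_s\rho_s\prod_{i=1}^m\operatorname{tr}_{x_i}(K^{a_{s,i}}w_{s,i})\tag{3}$$
*in which $\rho_s\in A[t^{\pm2}]$ and every $K^{a_{s,i}}w_{s,i}$ is admissible. These data do not depend on the colors. For given colors, only finitely many terms are nonzero.*

*Proof.* We may take each $x_i$ among the $V_n$. The crossings cut the diagram of $X$ into edges. Choose a base edge on each component.

Expand (S1) in the given bases and their duals. A term is specified by a summation index $l_c\ge0$ at each crossing $c$ and a basis vector on each edge. Call $s=(l_c)$ a *state*. Since $e$ is nilpotent on each color, only finitely many states contribute.

*Factorization.* Fix $s$. Going once around $X_i$ from its base edge, compose the letters $e^{l_c}$ and $F^{(l_c)}$ that we meet, omitting those with $l_c=0$. This gives a word $w_i$. We keep only the states for which every $w_i$ is balanced, since the others contribute zero.

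Let $\mu_i$ be the weight of the basis vector on the base edge of $X_i$. It determines the vectors on the other edges of $X_i$. An edge $\alpha$ has weight $\mu_i+2d_\alpha$, where the integer $d_\alpha$ depends only on $s$: it is $0$ on the base edge, rises by $l$ at $e^l$, and falls by $l$ at $F^{(l)}$.

The term is the product of the diagonal entries of the $w_i$ at the base vectors, times the following scalars.

* A crossing of sign $\varepsilon$ between $X_i$ and $X_j$, possibly with $i=j$, gives a signed power of $v$ depending only on $s$, times
$$v^{\varepsilon(\mu_i+2d_\alpha)(\mu_j+2d_\beta)/2}=v^{\varepsilon(\mu_i\mu_j/2+d_\beta\mu_i+d_\alpha\mu_j+2d_\alpha d_\beta)}.$$
Here $\alpha\subset X_i$ and $\beta\subset X_j$ are the two outgoing edges if $\varepsilon=1$, and the two incoming edges if $\varepsilon=-1$.
* A left-to-right extremum on an edge $\alpha\subset X_i$ gives $v^{\pm(\mu_i+2d_\alpha)}$.
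* A passage of an edge $\alpha\subset X_i$ through $O$ gives $(vt)^{\pm(\mu_i+2d_\alpha)}$, with the sign determined by its direction.

The quadratic terms $\mu_i\mu_j/2$ cancel because $X$ is null. The factors $(vt)^{\pm\mu_i}$ cancel because $\operatorname{lk}(O,X_i)=0$. So the scalars multiply to $\rho_s\prod_iv^{a_i\mu_i}$, where $\rho_s\in A[t^{\pm2}]$ and the integers $a_i$ depend only on $s$. Summing over the base vectors gives (3).

*Admissibility.* Suppose that $w_i$ is empty. We must show that $a_i$ is odd. We have $l_c=0$ at every crossing on $X_i$, and $d_\alpha=0$ on every edge of $X_i$. By the list above,
$$a_i\equiv\#\{\text{left-to-right extrema of }X_i\}+\sum_c d_{\beta(c)}\pmod 2.$$
Here $c$ runs over the crossings of $X_i$ with other components, and $\beta(c)$ is an edge of the other strand at $c$.

The first summand has the parity of the rotation number of the plane curve $X_i$. By Whitney's formula [W], the rotation number plus the number of self-crossings is odd. The number of self-crossings is even because the framing is zero. So the first summand is odd.

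For the second, regard $\gamma=\sum_\beta d_\beta\,\beta$, summed over all oriented edges, as a 1-chain in the plane. It is a cycle, because at each crossing $d$ rises by $l_c$ along one strand and falls by $l_c$ along the other. It contains no edge of $X_i$, and it crosses $X_i$ at $c$ with multiplicity $d_{\beta(c)}$. Two cycles in the plane have even intersection number, so the second summand is even. ∎

**Proposition 5.** *There are $A$-multilinear forms $c_j:A[z]^m\to A$ for $j\ge0$, almost all zero at any given $x=(x_1,\dots,x_m)$, such that*
$$J_{O\cup X}(y,x)=\sum_{j\ge0}c_j(x)\,[2j+1]\,y(\lambda_j)\tag{4}$$
*for every color $y$. Moreover, $c_j(P_{k_1},\dots,P_{k_m})$ is divisible by $\{k_1\}!\cdots\{k_m\}!$ in $A$.*

*Proof.* For colors among the $V_n$, decompose $W$ into irreducibles over $\mathbb Q(v^{1/2})$. Let $\theta_n$ be the trace of $T$ on the multiplicity space of $V_n$. By the definition of $Z_X$ and by (S3),
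$$Z_X(x)=\sum_n\theta_n\,(t^n+t^{n-2}+\dots+t^{-n}),\qquad
J_{O\cup X}(y,x)=\sum_n\theta_n\,[n+1]\,y(v^{n+1}+v^{-n-1}).$$
Thus $\theta_n$ is the coefficient of $t^n$ in $Z_X(x)$ minus that of $t^{n+2}$. By Lemma 4, it lies in $A$ and is zero for odd $n$. This proves (4), with $c_j=\theta_{2j}$.

Since the $\lambda_j$ are distinct and $y$ is arbitrary, (4) determines the $c_j(x)$. They therefore inherit the cabling rule (S2).

Now let $\xi$ be any root of unity, and let $r$ be the order of $\xi^2$. Write $P_{k_i}$ as a product of $\lfloor k_i/r\rfloor$ blocks of $r$ consecutive factors $z-\lambda_h$, and one remaining polynomial in $A[z]$. Replace $X_i$ by $\lfloor k_i/r\rfloor+1$ parallel copies carrying these colors.

Apply Lemma 4 to the cabled link. In every term of (3), each block contributes a factor that vanishes at $\xi$, by Lemma 3. All other factors are Laurent polynomials. Hence $c_j(P_{k_1},\dots,P_{k_m})$ vanishes at $v=\xi$ to order at least $\sum_i\lfloor k_i/r\rfloor$.

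This is exactly the order of vanishing of $\prod_i\{k_i\}!$ at $\xi$. Up to a power of $v$, that product is a monic integer polynomial whose zeros are all roots of unity. Divisibility in $A$ follows. ∎

**Proof of Theorem 2(a) when the $i$-th component is unknotted.** Take this component as $O$, and put $k=k_i$. From
$$\lambda_j-\lambda_h=\{j-h\}\{j+h+1\}\tag{5}$$
we get $P_k(\lambda_j)=\{j-k+1\}\{j-k+2\}\cdots\{j+k\}$. Also,
$$\{2j+1\}=v^{j-k}\{j+k+1\}+v^{-j-k-1}\{j-k\}.$$
So $\{2j+1\}P_k(\lambda_j)$ is an $A$-linear combination of two products of $2k+1$ consecutive factors, and is divisible by $\{2k+1\}!$. Now apply Proposition 5 with $y=P_k$, and divide by $\{k_1\}!\cdots\{k_m\}!$. ∎

This case suffices for Theorem 1. The general case is proved in §6.

**Proof of Theorem 2(b).** Every monomial $v^az^b$ of $P_k$ has $a+b\equiv k\pmod2$. By (S2) and (S4), it follows that $J_L(P_{k_1},\dots,P_{k_m})\in v^{\sum k_i}\mathbb Z[q^{\pm1}]$. Moreover, $\{k\}!\in v^{k(k+1)/2}\mathbb Z[q^{\pm1}]$. The claim follows because $k+k(k+1)/2=k(k+3)/2$. ∎

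## 5. Proof of Theorem 1

### Step 1. A presentation with unknotted components

Present $M$ by $\pm1$ surgery on a null link. In a diagram, choose self-crossings whose changes turn every component into an unknot. Change each of them, and surround it by a small circle through which the two strands pass in opposite directions. Give that circle the surgery coefficient $\pm1$ for which blowing it down restores the crossing.

The new circles are unknots and have linking number zero with all other components. Blowing them down therefore changes no framing or linking number. So $M$ is obtained by surgery, with coefficients $f_1,\dots,f_m\in\{\pm1\}$, on a null link $L$ *all of whose components are unknots*.

### Step 2. The twist element

For $\varepsilon=\pm1$ and $N\ge1$, put
$$\omega_{\varepsilon,N}=\sum_{k=0}^{N-1}\varepsilon^kv^{\varepsilon k(k+3)/2}P'_k.$$
We claim that
$$\omega_{\varepsilon,N}(\lambda_j)=q^{\varepsilon j(j+1)}\qquad(0\le j<N).\tag{6}$$

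The divided difference of the function $\lambda_j\mapsto q^{j(j+1)}$ at the nodes $\lambda_j,\dots,\lambda_{j+k}$ is
$$D_k(j)=v^{k(k+3)/2}q^{j(j+k+1)}/\{k\}!.$$
This is clear for $k=0$, and (5) gives the induction step:
$$\frac{D_k(j+1)-D_k(j)}{\lambda_{j+k+1}-\lambda_j}
=D_k(j)\,\frac{q^{2j+k+2}-1}{\{k+1\}\{2j+k+2\}}
=D_k(j)\,\frac{v^{2j+k+2}}{\{k+1\}}=D_{k+1}(j).$$
So $\omega_{1,N}=\sum_{k<N}D_k(0)P_k$ is Newton's interpolation polynomial, which proves (6) for $\varepsilon=1$. The substitution $v\mapsto v^{-1}$ gives the case $\varepsilon=-1$.

### Step 3. The element $J_M$

Put
$$I_N=J_L(\omega_{-f_1,N},\dots,\omega_{-f_m,N})
=\sum_{0\le k_1,\dots,k_m<N}\Big(\prod_i(-f_i)^{k_i}v^{-f_ik_i(k_i+3)/2}\Big)J_L(P'_{k_1},\dots,P'_{k_m}).\tag{7}$$
Consider a term of the sum, and let $k=\max_i k_i$. By the case of Theorem 2(a) already proved, the term lies in $A$ and is divisible by $[2k+1]\{k+1\}\cdots\{2k\}$. It is therefore divisible by $\{k\}!$, which is a unit times $(q)_k$. By Theorem 2(b), the term is even in $v$. So it lies in $(q)_k\mathbb Z[q^{\pm1}]$.

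Hence $I_N\in\mathbb Z[q^{\pm1}]$ and $I_{N+1}\equiv I_N\pmod{(q)_N}$. Since $q$ is invertible modulo $(q)_N$, the classes $I_N\bmod(q)_N$ define an element $J_M\in\widehat{\mathbb Z[q]}$.

### Step 4. Its values

If $\zeta$ has order $r$, then $J_M(\zeta)=I_r(\zeta)$. For $r=1$ this is $1$, as required.

Let $r\ge2$, and set $v=\eta^2$ as in (1). The colors $\omega_{\pm1,r}$ have no pole there, because $\{k\}!\ne0$ for $k<r$. Both $\lambda_j$ and $\zeta^{j(j+1)}$ are now $r$-periodic in $j$. So (6) gives
$$\omega_{-f,r}(\lambda_j)=\zeta^{-fj(j+1)}\qquad\text{for all }j\ge0.\tag{8}$$

Next we evaluate $\Omega_f$. Put $G=\sum_{n\bmod 2r}\eta^{fn^2}$. Completing the square gives
$$\sum_{n\bmod 2r}\eta^{fn^2}\zeta^{an}=\zeta^{-fa^2}G\qquad(a\in\mathbb Z).$$
In the first sum below, the summand is even and $2r$-periodic in $n$, and vanishes at $n=0$ and $n=r$. Hence
$$\begin{aligned}
{}[2j+1]\,\Omega_f(\lambda_j)&=\sum_{n=1}^{r-1}\eta^{f(n^2-1)}[n][n(2j+1)]\\
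&=\frac{\eta^{-f}}{2\{1\}^2}\sum_{n\bmod 2r}\eta^{fn^2}\big(\zeta^{n(j+1)}+\zeta^{-n(j+1)}-\zeta^{nj}-\zeta^{-nj}\big)\\
&=\frac{\eta^{-f}G}{\{1\}^2}\big(\zeta^{-f(j+1)^2}-\zeta^{-fj^2}\big)\\
&=\frac{-f\eta^{-3f}G}{\{1\}}\,[2j+1]\,\zeta^{-fj(j+1)}.
\end{aligned}$$
Taking $j=0$ shows that the last fraction is $g_f$. Together with (8), this gives
$$[2j+1]\,\omega_{-f,r}(\lambda_j)=[2j+1]\,\Omega_f(\lambda_j)/g_f\qquad\text{for all }j\ge0.\tag{9}$$

Formula (4) is a multilinear identity over $A$. It therefore holds at $v=\eta^2$ for all colors in $\mathbb C[z]$. It shows that the color $y$ of an unknotted component enters only through the numbers $[2j+1]y(\lambda_j)$.

Every component of $L$ is unknotted. By (9), we may thus replace $\omega_{-f_i,r}$ by $\Omega_{f_i}/g_{f_i}$ in (7), one component at a time. The result is (1), so $J_M(\zeta)=\tau_\zeta(M)$.

### Step 5. Uniqueness

Suppose that $\phi\in\widehat{\mathbb Z[q]}$ vanishes at every root of unity. Fix $N\ge1$ and a prime $p$. The ring $B=\mathbb F_p[q]/((q)_N)$ is finite and $q$ is a unit in it, so $q^n=1$ in $B$ for some $n\ge N$.

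Choose $\psi\in\mathbb Z[q]$ representing $\phi$ modulo $(q)_n$. It vanishes at all $n$-th roots of unity, so it is divisible by $q^n-1$. Its image in $B$ is therefore zero.

Thus the image of $\phi$ in the free abelian group $\mathbb Z[q]/((q)_N)$ is divisible by every prime, and must be zero. Since $N$ was arbitrary, $\phi=0$.

So $J_M$ is determined by the numbers $\tau_\zeta(M)$, and does not depend on $L$. This proves Theorem 1. ∎

## 6. Knotted components

This section is not needed for Theorem 1. It completes the proof of Theorem 2(a), and recovers Habiro's surgery formula for every presentation.

Let $L$ be any null link. Step 1 turns it into a null link $\tilde L$ with unknotted components, by changing crossings and adding circles with surgery coefficients $f'_1,\dots,f'_p$. We recover $L$ by replacing the $h$-th new circle with a full twist of sign $-f'_h$, for each $h$.

Suppose that the component passing through one of these circles has color $V_n$, with $n<N$. The two strands through the circle carry
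$$V_n\otimes V_n^*\cong V_0\oplus V_2\oplus\dots\oplus V_{2n}.$$
By (S3) and (6), the circle colored $\omega_{\varepsilon,N}$ acts on them as a full twist of sign $\varepsilon$. By linearity, for all colors $x_i$ of degree less than $N$,
$$J_L(x_1,\dots,x_m)=J_{\tilde L}(x_1,\dots,x_m,\omega_{-f'_1,N},\dots,\omega_{-f'_p,N}).\tag{10}$$

Take $x_i=P'_{k_i}$ and $N>\max_i k_i$. Each $\omega_{\pm1,N}$ is an $A$-linear combination of the $P'_k$. So Theorem 2(a) for $\tilde L$, proved in §4, implies it for $L$. ∎

Taking $x_i=\omega_{-f_i,N}$ in (10) shows that $L$ and $\tilde L$ give the same $I_N$. Hence (7) computes $J_M$ from any $\pm1$ surgery presentation on a null link. This is the formula by which $J_M$ is defined in [H1, §10].

## References

[BBL] A. Beliakova, C. Blanchet, T. T. Q. Lê, *Unified quantum invariants and their refinements for homology 3-spheres with 2-torsion*, arXiv:0704.3669.

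[BG] A. Beliakova, E. Gorsky, *Cyclotomic expansions for $\mathfrak{gl}_N$ link invariants via interpolation Macdonald polynomials*, arXiv:2101.08243.

[BL] A. Beliakova, T. T. Q. Lê, *On the unification of quantum 3-manifold invariants*, arXiv:1106.6298.

[BW] F. Bonahon, H. Wong, *Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations*, Invent. Math. 204 (2016), 195–243.

[GW] S. Garoufalidis, C. Wheeler, *A lift of the colored Jones polynomial of a knot*, arXiv:2603.01619.

[H1] K. Habiro, *A unified Witten–Reshetikhin–Turaev invariant for integral homology spheres*, Invent. Math. 171 (2008), 1–81. Numbering refers to arXiv:math/0605314.

[H2] K. Habiro, *Bottom tangles and universal invariants*, Algebr. Geom. Topol. 6 (2006), 1113–1214.

[H3] K. Habiro, *An integral form of the quantized enveloping algebra of $sl_2$ and its completions*, J. Pure Appl. Algebra 211 (2007), 265–292.

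[H4] K. Habiro, *Refined Kirby calculus for integral homology spheres*, Geom. Topol. 10 (2006), 1285–1317.

[H5] K. Habiro, *Cyclotomic completions of polynomial rings*, Publ. Res. Inst. Math. Sci. 40 (2004), 1127–1146.

[HL] K. Habiro, T. T. Q. Lê, *Unified quantum invariants for integral homology spheres associated with simple Lie algebras*, Geom. Topol. 20 (2016), 2687–2835.

[KM] R. Kirby, P. Melvin, *The 3-manifold invariants of Witten and Reshetikhin–Turaev for $sl(2,\mathbb C)$*, Invent. Math. 105 (1991), 473–545.

[M] G. Masbaum, *Skein-theoretical derivation of some formulas of Habiro*, Algebr. Geom. Topol. 3 (2003), 537–556.

[RT1] N. Reshetikhin, V. Turaev, *Ribbon graphs and their invariants derived from quantum groups*, Comm. Math. Phys. 127 (1990), 1–26.

[RT2] N. Reshetikhin, V. Turaev, *Invariants of 3-manifolds via link polynomials and quantum groups*, Invent. Math. 103 (1991), 547–597.

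[S] S. Suzuki, *On the universal $sl_2$ invariant of ribbon bottom tangles*, arXiv:0905.1783.

[W] H. Whitney, *On regular closed curves in the plane*, Compositio Math. 4 (1937), 276–284.
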